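# Many-Body Quantum Spin Hall Effect from the Dipole-Dipole Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dipole-dipole interaction (DDI) can produce a spin Hall effect (SHE) without any one-body spin-orbit interaction, but the conductivities obtained so far rest on free-quasiparticle approximations and are not universal. We prove that the DDI also produces the quantum SHE. Spin-1/2 Dirac fermions on the half-filled honeycomb lattice become a Kane–Mele topological insulator under an arbitrarily weak, untruncated DDI, for all but finitely many values of the spin-independent second-neighbor hopping. The many-body gap is proportional to the square of the dipolar coupling $g$. The spin Hall conductivity tends to the universal value $\pm e/2\pi$ as $g\to0$, although it vanishes at $g=0$. Space inversion and time reversal remain unbroken, and the effect is absent at the Hartree–Fock level.

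*Introduction.* In the spin Hall effect (SHE), a force that acts equally on both spin components drives a transverse spin current [1]. Its quantum version occurs in two-dimensional topological insulators. In the prototype of Kane and Mele [2], a one-body spin-orbit interaction (SOI) gives the two spins opposite Chern numbers [3], and the spin Hall conductivity is $\pm e/2\pi$.

The dipole-dipole interaction (DDI) is a two-body alternative to the SOI. Phuc and Ueda [4] proposed that it causes a many-body SHE with space inversion symmetry (SIS). They calculated the conductivity of dilute spin excitations, which behave as free particles [5], and studied the interacting problem numerically on a $3\times3$ cluster. They also suggested that the effect could lead to topological materials in which interactions are essential. Earlier, Oshima and Kawaguchi [6] had found a dipolar SHE in a spinor condensate within the Bogoliubov approximation. In both works the conductivity depends on the details of the state. Topological bands of dipolar excitations are known at the one-particle level when time reversal is broken [7].

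Interactions can also generate an SOI by spontaneous symmetry breaking. This has been proposed for strongly dipolar Fermi gases [8, 9], for Dirac fermions above a critical coupling [10], and for quadratic band crossings [11]. Rigorous studies of the honeycomb lattice show that the semimetal survives a weak Hubbard interaction [12], and that topological responses already present in the one-body Hamiltonian survive weak interactions [13, 14].

In this paper we prove that the DDI creates a quantum SHE with no one-body SOI, no broken symmetry and no critical coupling. The result holds for interacting fermions at finite density in the thermodynamic limit, with all orders of perturbation theory under control. The mechanism has a precedent in nuclear physics, where the tensor force contributes to the spin-orbit splitting at second order [15].

*Many-body quantum SHE with SIS.* We set $\hbar$, the charge $e$, the bond length and the nearest-neighbor hopping to unity. We identify the plane with $\mathbb C$ and put $\omega=e^{2\pi i/3}$. The two sublattices of the honeycomb lattice are $A=(1-\omega)\mathbb Z[\omega]$ and $B=1+A$. The Hamiltonian is $H=H_0+gV-\mu N$, with

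$$
H_0=-\sum_{\langle ij\rangle}c_i^\dagger c_j+t'\Big(\sum_{\langle\langle ij\rangle\rangle}c_i^\dagger c_j+3N\Big),\tag{1}
$$

$$
V=\frac12\sum_{i\ne j}\frac{\mathbf S_i\cdot\mathbf S_j-3(\mathbf S_i\cdot\mathbf e_{ij})(\mathbf S_j\cdot\mathbf e_{ij})}{r_{ij}^3}
+u\sum_i\big(n_{i\uparrow}-\tfrac12\big)\big(n_{i\downarrow}-\tfrac12\big).\tag{2}
$$

Here $c_i=(c_{i\uparrow},c_{i\downarrow})^T$, $\mathbf S_i=c_i^\dagger\boldsymbol\sigma c_i/2$, $\mathbf e_{ij}=\mathbf r_{ij}/r_{ij}$, and $N$ is the particle number. Sums run over ordered pairs. The real constant $u$ allows for a contact interaction of the same order as the DDI and may be zero.

Write $\sum_{n=0}^2e^{i\mathbf k\cdot\omega^n}=\varepsilon(\mathbf k)e^{i\theta(\mathbf k)}$ with $0\le\varepsilon\le3$. The bands of $H_0$ are $t'\varepsilon^2\pm\varepsilon$, with eigenvectors $(1,\mp e^{-i\theta})/\sqrt2$. We assume $|t'|<1/3$. The half-filled system is then a semimetal with Dirac points $\pm\mathbf K$, where $\mathbf K=(0,-4\pi/\sqrt{27})$.

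The DDI is invariant under inversion and time reversal, but under rotations only if they act on spin and position together. These symmetries allow the Kane–Mele term $H_{\rm KM}$, the imaginary spin-dependent second-neighbor hopping of Ref. [2]. We normalize its Bloch matrix as $\zeta(\mathbf k)\rho_z\sigma_z$, where $\rho_z=\pm1$ on $A$ and $B$, $|\zeta|\le1$, and $\zeta(\pm\mathbf K)=\pm1$. We will see that the self-energy at zero frequency begins with

$$
g^2\Sigma^{(2)}(0,\pm\mathbf K)=g^2(\kappa_0\pm\kappa\rho_z\sigma_z),\tag{3}
$$

where $\kappa=\kappa(t')$ is given by Eq. (7).

Since $V$ commutes with every site occupation, the particle current $\mathbf J=i[H,\sum_i\mathbf r_in_i]=\mathbf J_\uparrow+\mathbf J_\downarrow$ contains only hopping terms. As in Refs. [1, 4], the spin current is $\mathbf J^s=(\mathbf J_\uparrow-\mathbf J_\downarrow)/2$. The dc spin Hall conductivity is given by the Kubo formula, which in imaginary time reads

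$$
\chi_s=-\frac{i}{\text{area}}\int d\tau\,\tau\,\langle T_\tau J_y^s(\tau);J_x(0)\rangle .\tag{4}
$$

The semicolon denotes a connected correlation. Expectation values are taken in the Gibbs state on a torus of side $\ell$, with the DDI periodized, in the limit $\ell\to\infty$ followed by $\beta\to\infty$.

**Theorem.** *The function $\kappa(t')$ has finitely many zeros in $(-1/3,1/3)$. Fix any other $t'$ in this interval and any $u$, and set $\mu=\kappa_0g^2$. For all sufficiently small $g\ne0$, the limiting state exists, is half filled, and preserves SIS and time reversal. Moreover:*

*(i) It is a nondegenerate ground state in its infinite-volume Hilbert space, with excitation gap $\Delta=|\kappa|g^2[1+o(1)]$.*

*(ii) Its spin Hall conductivity is*

$$
\chi_s=\pm\frac1{2\pi}+O(|g|^{1/10}),\tag{5}
$$

*with the same sign as for the free model $H_0+\kappa g^2H_{\rm KM}$.*

*(iii) It is connected to the ground state of that free topological insulator by a gapped path that preserves particle number, SIS and time reversal.*

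At $g=0$, spin-rotation symmetry gives $\chi_s=0$, so the conductivity jumps when the DDI is switched on. We prove the theorem by calculating $\kappa$, showing that it does not vanish, and then controlling all higher orders.

*Kane–Mele mass of dipolar fermions.* The first-order self-energy is zero. The Hartree terms vanish because $\langle\mathbf S_i\rangle=0$ and $\langle n_{i\sigma}\rangle=1/2$. The Fock term vanishes because the free propagator is independent of spin and $\sum_{ab}(\delta_{ab}-3e_ae_b)\sigma_a\sigma_b=0$.

The form (3) of the second order follows from symmetry. A spin rotation by $\pi$ about $z$ makes the self-energy diagonal in spin. The threefold rotation makes it diagonal in the sublattice at $\pm\mathbf K$. Time reversal exchanges the spins and the valleys, and inversion exchanges the sublattices and the valleys. Only $\kappa_0$ and $\kappa$ remain, and $2\kappa=\Sigma^{(2)}_{A\uparrow}(0,\mathbf K)-\Sigma^{(2)}_{A\downarrow}(0,\mathbf K)$.

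Following Refs. [4, 5], we separate the part of $V$ that changes the total $S^z$ by two units:

$$
V_2=-\frac38\sum_{i\ne j}w(\mathbf r_{ij})S_i^+S_j^++\text{H.c.},\qquad w(z)=\frac{\bar z^2}{|z|^5}.
$$

The remainder $V-V_2$ conserves $S^z$ and is invariant under $\uparrow\leftrightarrow\downarrow$. Its square therefore contributes only to $\kappa_0$, and its cross terms with $V_2$ vanish. In particular, $\kappa$ is independent of $u$.

The contribution of $V_2$ is determined by the free correlation function of

$$
[c_{i\uparrow},V_2]=-\frac34\sum_{j\ne i}w(\mathbf r_{ij})\,c_{i\downarrow}c_{j\uparrow}^\dagger c_{j\downarrow}.
$$

At momentum $\mathbf K$, the intermediate states have two down-spin quanta $\mathbf p_1,\mathbf p_2$ in one band and an up-spin quantum $\mathbf p_3=\mathbf p_1+\mathbf p_2-\mathbf K$ in the other. Define $D_X(\mathbf q)=\sum_{z\in X\setminus\{0\}}w(z)e^{i\mathbf q\cdot z}$ for $X=A,B$, and write $\varepsilon_i,\theta_i$ for the values at $\mathbf p_i$. For $i\in A$, inserting the eigenvectors gives the amplitude $3T_\uparrow/(8\sqrt2)$, up to a phase, where

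$$
T_\uparrow=D_A(\mathbf K-\mathbf p_1)-D_B(\mathbf K-\mathbf p_1)e^{i(\theta_3-\theta_2)}-(1\leftrightarrow2).\tag{6}
$$

The amplitude $T_\downarrow$ follows from $w\to\bar w$, that is, from $D_X(\mathbf q)\to\overline{D_X(-\mathbf q)}$.

Put $E=\varepsilon_1+\varepsilon_2+\varepsilon_3$ and $Y=\varepsilon_1^2+\varepsilon_2^2-\varepsilon_3^2$. States with two particles and one hole have energy $E+t'Y$ and lower the Dirac level. States with two holes and one particle have the same amplitude, have energy $E-t'Y$, and raise it. Including a factor $1/2$ for the identical pair, we obtain

$$
\kappa(t')=\frac9{512}\int\frac{d^2p_1\,d^2p_2}{|\mathrm{BZ}|^2}\big(|T_\uparrow|^2-|T_\downarrow|^2\big)\Big[\frac1{E-t'Y}-\frac1{E+t'Y}\Big].\tag{7}
$$

The integral converges because $T_\sigma$ is bounded, $|Y|\le3E$, and $1/E$ is integrable. The same argument shows that $\kappa_0$ is finite. The function $\kappa$ is odd, so the mass requires the particle-hole asymmetry supplied by $t'$.

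*Nonvanishing of the mass.* The integrand of Eq. (7) has no definite sign. We exclude a cancellation by finding a singularity of $\kappa$ at $t'=1/3$. Let $\nu$ be the finite signed measure on $[-3,3]$ obtained from $(|T_\uparrow|^2-|T_\downarrow|^2)E^{-1}d^2p_1d^2p_2$ under the map $y=Y/E$. Then

$$
\kappa(t')=\frac{9}{512|\mathrm{BZ}|^2}\int d\nu(y)\Big[\frac1{1-t'y}-\frac1{1+t'y}\Big],\tag{8}
$$

which is analytic for $|t'|<1/3$. We need the behavior of $\nu$ near $y=\pm3$, and for this we need $D_X$ near the symmetry points.

The lattice $B$ is the union of the three classes $z\equiv\omega^n\pmod 3$, on which $e^{i\mathbf K\cdot z}=\omega^{2n}$. Summation over threefold rotations gives $D_A(0)=D_A(\pm\mathbf K)=0$ and

$$
D_B(\mathbf K+\mathbf q)=3L_2+O(q^2),\qquad D_B(-\mathbf K+\mathbf q)=\frac{3i}2L_1(q_x-iq_y)+O(q^2),\tag{9}
$$

where $L_k=\sum_{z\equiv1\,(3)}\bar z^k/|z|^{2k+1}$.

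We define and evaluate these sums by Ewald's method [16], writing the inverse power of $|z|$ as an integral over Gaussians. Poisson summation of the wide Gaussians shows that $D_X$ is smooth away from the reciprocal lattice, which justifies Eq. (9). With $a=2\pi/\sqrt{27}$, let $\Theta_k(v)=\sum_{z\equiv1\,(3)}\bar z^ke^{-av|z|^2}$, so that

$$
\Theta_1=e^{-av}-2e^{-4av}-e^{-7av}+\cdots,\qquad \Theta_2=e^{-av}+4e^{-4av}-13e^{-7av}+\cdots .
$$

The Poisson dual of this sum runs over $2iz'/\sqrt{27}$ with $z'\in\mathbb Z[\omega]$, and carries the phases $e^{i\mathbf K\cdot z'}$. The multiples of $1-\omega$ cancel. Every other $z'$ is one of the six units $\xi$ times a number congruent to $1$ modulo $3$, and $\sum_\xi\bar\xi^ke^{i\mathbf K\cdot\xi}=3(-1)^k$ for $k=1,2$. This gives $\Theta_k(1/v)=v^{k+1}\Theta_k(v)$, and hence

$$
L_k=\frac{a^{k+1/2}}{\Gamma(k+1/2)}\int_1^\infty dv\,\big(v^{k-1/2}+v^{-1/2}\big)\Theta_k(v).
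$$

Each term reduces to a complementary error function. The three displayed terms give

$$
L_1\simeq0.7802-0.0099-0.0001\simeq0.770,\qquad L_2\simeq1.0225+0.0179-0.0008\simeq1.040.\tag{10}
$$

The omitted terms have $|z|^2\ge13$ and contribute less than $10^{-5}$.

We now locate the ends of the support of $\nu$. We have $|y|\le E$ and

$$
3E\mp Y=\varepsilon_1(3\mp\varepsilon_1)+\varepsilon_2(3\mp\varepsilon_2)+\varepsilon_3(3\pm\varepsilon_3).
$$

Thus $y$ approaches $3$ only at $(\mathbf p_1,\mathbf p_2)=(0,0)$, $(0,-\mathbf K)$ and $(-\mathbf K,0)$. It approaches $-3$ only at $(-\mathbf K,-\mathbf K)$. We compute the weight of $|y|>3-d$ near each point as $d\to0$, using $\varepsilon(\mathbf p)\simeq3-3p^2/4$, $\theta(\mathbf p)=O(p^3)$ and $\varepsilon(\pm\mathbf K+\mathbf q)\simeq3q/2$.

(a) Near $(0,0)$, put $\mathbf p_{1,2}=\mathbf P/2\pm\mathbf p$. Then $E\simeq6$ and $3-y\simeq\frac34(p^2+P)$. The $D_A$ terms of $T_\uparrow$ and $T_\downarrow$ are of order $p$ and have equal moduli, because $D_A$ is even. By Eq. (9), the $D_B$ term is of second order in $T_\uparrow$ and has modulus $3L_1p$ in $T_\downarrow$. Its interference with the $D_A$ term contains $e^{i\theta_3}$, which is odd in $\mathbf P$ at leading order and integrates to zero. Up to $o(d^4)$, the weight is

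$$
-\frac{9L_1^2}6\int_{p^2+P<4d/3}p^2\,d^2p\,d^2P=-\frac{32\pi^2}{81}L_1^2d^4 .
$$

(b) Near $(0,-\mathbf K)$, both $\mathbf p_2$ and $\mathbf p_3$ lie within $O(d)$ of a Dirac point, so the volume is $O(d^4)$. Both $|T_\uparrow|$ and $|T_\downarrow|$ tend to $3L_2$, so the weight is $o(d^4)$. The same holds near $(-\mathbf K,0)$.

(c) Near $(-\mathbf K,-\mathbf K)$, put $\mathbf p_i=-\mathbf K+\mathbf q_i$. Then $E\simeq3$ and $3+y\simeq\frac32(q_1+q_2)$. Here $T_\uparrow\to0$, while $|T_\downarrow|^2\simeq9L_2^2|e^{i\theta_1}-e^{i\theta_2}|^2$ has angular average $18L_2^2$. Up to $o(d^4)$, the weight is

$$
-6L_2^2\int_{q_1+q_2<2d/3}d^2q_1\,d^2q_2=-\frac{16\pi^2}{81}L_2^2d^4 .
$$

In each case the total variation is $O(d^4)$. Differentiating Eq. (8) three times and integrating by parts in $y$, we find, as $t'\to1/3$,

$$
\kappa'''(t')=c\,\big[2L_1^2-L_2^2+o(1)\big]\ln(1-3t'),\qquad c>0 .
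$$

Equation (10) gives $2L_1^2-L_2^2\simeq0.11>0$, so $\kappa'''\to-\infty$. Hence $\kappa$ is not identically zero, and by Rolle's theorem its zeros cannot accumulate at $1/3$. Being odd and analytic, it has finitely many zeros in $(-1/3,1/3)$. In particular, $\kappa\ne0$ for every sufficiently small $t'\ne0$.

*Convergent expansion.* Fix $t'$ with $\kappa\ne0$ and put $m=\kappa g^2$. Consider the family

$$
H(\gamma)=H_0+mH_{\rm KM}+\gamma V-\gamma^2\Xi,\qquad \Xi=\kappa_0N+\kappa H_{\rm KM}.\tag{11}
$$

Then $H(0)$ is a free Kane–Mele insulator and $H(g)=H$. The interaction is much larger than the gap $|m|$, so stability theorems for perturbations small compared with the gap do not apply. We instead use the irrelevance of interactions at a Dirac point, as in Refs. [12, 13], to prove analyticity in a disc of complex $\gamma$ whose radius is much larger than $|g|$.

Fix $0<\eta<1$. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $t'$, $u$ and $\eta$. All estimates hold uniformly for $\beta$ and $\ell$ sufficiently large at fixed $g$. Since the propagator is massive, we may write momentum sums as integrals in these estimates.

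We use the Grassmann representation of the Gibbs state and the following known bound (Theorem 4.5 of Ref. [17], in the form stated in Sec. 3 of Ref. [18]). For an even action $W$ with kernels $w_p$ of degree $p$, let $\|W\|_h=\sum_{p>0}h^p|w_p|$. Here $|w_p|$ is the $L^1$ norm with one argument fixed, maximized over that argument. Suppose that a propagator $C$ has $L^1$ norm at most $\alpha$ and determinant bound $\delta$. The latter means that $|\det[\langle a_i,b_j\rangle C(x_i,y_j)]_{i,j\le p}|\le\delta^{2p}$ for all vectors $a_i,b_j$ of norm at most one. If $4\alpha\delta^{-2}\|W\|_{3\delta}\le1$, the effective action is analytic in $W$ and satisfies

$$
-\ln(\mu_C*e^{-W})=\mu_C*W+R,\qquad \|R\|_\delta\le4\alpha\delta^{-2}\|W\|_{3\delta}^2 .\tag{12}
$$

Here $\mu_C*$ is the Gaussian convolution, which obeys $\|\mu_C*W\|_h\le\|W\|_{h+\delta}$.

The proof of Eq. (12) is an expansion in trees of propagators. It allows source fields, which are never contracted. It also allows a weight $e^{\lambda D}$ in all $L^1$ norms, where $D$ is the largest time separation between the arguments, because this weight is submultiplicative along a tree.

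We first divide the propagator into scales. The Bloch matrix $\mathsf h$ of $H(0)$ has eigenvalues $t'\varepsilon^2\pm(\varepsilon^2+m^2\zeta^2)^{1/2}$. Since $1-\zeta^2\lesssim\varepsilon^2$ and $|t'|\varepsilon\le3|t'|<1$, we have $\varepsilon^2\lesssim\mathsf h^2-m^2\lesssim\varepsilon^2$ for small $g$. Write

$$
C=(-ik_0+\mathsf h)^{-1}=\int_0^\infty ds\,c_s,\qquad c_s=(ik_0+\mathsf h)\,e^{-s(k_0^2+\mathsf h^2)}.
$$

Gaussian integration over $k_0$ and integration by parts in $\mathbf k$ give, for $s\ge1$,

$$
|c_s(\tau,\mathbf r)|\lesssim\frac{1+|m|\sqrt s+|\tau|/\sqrt s}{s^2(1+r/\sqrt s)^3}\,e^{-sm^2-\tau^2/4s}.\tag{13}
$$

The integral over $s<1$ is bounded and decays rapidly.

Set

$$
M=|g|^{-1/100},\qquad \Lambda_j=M^{-j},
$$

so that $\Lambda_{100}=|g|$ and $\Lambda_{200}=g^2$. For $0\le j\le199$, let $C_j$ be the integral of $c_s$ over $\Lambda_j^{-2}<s<\Lambda_{j+1}^{-2}$, with the first interval extended to $0$ and the last to $\infty$. At step $j$ we use the weight $\lambda_j=(1-\eta)|\kappa|\Lambda_{j+1}$, which decreases to $\lambda_{199}=(1-\eta)|m|$. We can take

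$$
\alpha_j\lesssim M/\Lambda_j,\qquad \delta_j=\text{const}\times\Lambda_j .\tag{14}
$$

The first bound follows from Eq. (13). For $j\ge1$, the second is Gram's inequality with $\int d^3k\,\|C_j(k)\|\lesssim\Lambda_j^2$. For $j=0$, it follows from the determinant bound of order one for the full time-ordered propagator [17], after the other $C_j$ are subtracted.

Let $C_{<j}=\sum_{i<j}C_i$, and let $C^0$ be the propagator of $H_0$. Both are bounded in $L^2$, since $\int d^3k\,(k_0^2+\varepsilon^2)^{-1}$ is finite. The resolvent identity gives $\sup_x|C-C^0|\lesssim|m|$, where $x=(\tau,\mathbf r)$. Therefore

$$
\sup_x|C_{<j}(x)-C^0(x)|\lesssim\Lambda_j^2\qquad(j\le100).\tag{15}
$$

Start from $W_0=\gamma V-\gamma^2\Xi$, and let $W_j$ be the action after $C_0,\dots,C_{j-1}$ have been integrated out. Put $b_j=\Lambda_j^{-2}\|W_j\|_{3\delta_j}$. By Eqs. (12) and (14), step $j$ converges if $Mb_j/\Lambda_j$ is small, and its remainder satisfies $\|R_j\|_{\delta_j}\lesssim M\Lambda_jb_j^2$. The number of steps is fixed, so constants may grow from one step to the next.

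The action $W_j$ is the sum of $W_0$ and of the $R_i$ with $i<j$, each convolved with the propagators integrated after it. For large $M$, the convolved $R_i$ keeps its bound at radius $\delta_i/2$. Lowering the radius to a fixed multiple of $\delta_j$ gains a factor $(\Lambda_j/\Lambda_i)^2$, and a factor $(\Lambda_j/\Lambda_i)^4$ for terms of degree at least four. The Hartree–Fock term of $V$ vanishes for $C^0$, so by Eq. (15) it is $O(\Lambda_j^2)$ for $C_{<j}$. For $|\gamma|\le\varrho$ and $j\le100$, we therefore have

$$
b_j\lesssim\varrho\Lambda_j^2+\varrho^2+\sum_{i<j}Mb_i^2/\Lambda_i .
$$

If $\varrho\le\varrho_1:=|g|^{1/2}/M^2$, induction gives

$$
b_j\lesssim\varrho\Lambda_j^2+M\varrho^2\qquad(j\le100),\tag{16}
$$

and $Mb_j/\Lambda_j\lesssim M^{-2}$. The first hundred steps thus converge.

To continue, we need the cancellation built into Eq. (11). Let $Q(\gamma)$ be the quadratic kernel of $W_{100}$. Equation (16) bounds it by a constant times $M\varrho_1^2$ on the disc of radius $\varrho_1$. From now on let

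$$
|\gamma|\le\varrho_2:=M^{13}|g| .
$$

Cauchy's estimate gives, in the weighted norm,

$$
Q(\gamma)=\gamma Q_1+\gamma^2Q_2+O(M\varrho_2^3/\varrho_1),\qquad M\varrho_2^3/\varrho_1=M^{-8}g^2 .\tag{17}
$$

The coefficient $Q_1$ is the Hartree–Fock term, so $|Q_1|\lesssim g^2$. The coefficient $Q_2$ is the sum of $-\Xi$, the two-loop self-energy formed with $C_{<100}$, and graphs containing an insertion of $Q_1$. The last group is $O(g^2)$, because $C_{<100}$ has $L^2$ norm $O(1)$ and weighted $L^1$ norm $O(1/|g|)$.

Each two-loop graph has two interaction lines and three propagators joining them. Equation (13) gives $|C_{<100}(x)|\lesssim(1+|x|)^{-2}e^{-|g\tau|}$, and the DDI satisfies $\sum_{\mathbf r\ne0}r^{1/2}r^{-3}<\infty$. Bounding one propagator, together with the weights, in the supremum norm and the other two in $L^2$, we find

$$
\int dx\,(1+|x|)^{1/2}e^{\lambda_{100}|\tau|}|Q_2(x)|\lesssim1 .\tag{18}
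$$

By the same estimate and Eq. (15), replacing $C_{<100}$ with $C^0$ changes the Fourier transform of these graphs by $O(g^2)$. Equation (3) and the definition of $\Xi$ then give $\hat Q_2(0,\pm\mathbf K)=O(g^2)$.

The remaining fields probe $Q_2$ only near these two points. To use this, put $F=\exp[-(k_0^2+\mathsf h^2)/4g^2]$. The remaining propagator equals $F\tilde CF$, with $\tilde C=\int_{1/(2g^2)}^\infty ds\,c_s$. We may therefore integrate the action $W_{100}(F\psi)$ with the propagator $\tilde C$. This only halves the lower limit of $C_{100}$, so Eq. (14) still holds.

In position space, $F=\sum_\pm e^{\pm i\mathbf K\cdot\mathbf r}F_\pm(x)$. The functions $F_\pm$ have weighted $L^1$ norm $O(1)$ and vary on the scale $1/|g|$. A translation by $x'=(\tau',\mathbf r')$ changes them in this norm by at most a constant times $|gx'|^{1/2}e^{\lambda_{100}|\tau'|}$. Equation (18) and $\hat Q_2(0,\pm\mathbf K)=O(g^2)$ thus give $|FQ_2F|\lesssim|g|^{1/2}$. For the new action we obtain

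$$
b_{100}\lesssim\big(\varrho_2g^2+\varrho_2^2|g|^{1/2}+M^{-8}g^2\big)+\Big(\varrho_2g^2+\sum_{i<100}\frac{Mb_i^2}{\Lambda_i}\frac{g^2}{\Lambda_i^2}\Big)\lesssim M^{-8}g^2 .
$$

The first bracket comes from the quadratic kernel (17), and the second from the higher kernels. By Eq. (16), the sum is at most a constant times $M\varrho_2^2g^2+M^3\varrho_2^4/|g|$.

For the last hundred steps, the recursion becomes $b_j\lesssim b_{100}+\sum_{100\le i<j}Mb_i^2/\Lambda_i$. Since $\Lambda_i\ge Mg^2$, it gives $b_j\lesssim M^{-8}g^2$. All steps therefore converge for $|\gamma|\le\varrho_2$, and

$$
b_j/\Lambda_j\lesssim M^{-2}\qquad(0\le j\le199).\tag{19}
$$

*Spin Hall conductivity.* We now couple sources to the local particle and spin currents of $H(\gamma)$, and Grassmann sources to the fermion fields. The currents are bilinears of finite range, with bounded coefficients that are polynomial in $\gamma$. In the norm at step $j$, we assign the factor $\Lambda_j/M^2$ to each current source and $\Lambda_j^2/M^2$ to each Grassmann source.

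Let $\Lambda_j^3s_j$ be the norm of the terms in $W_j$ that contain both sources and fields. Each such term carries at least three powers of $\Lambda_j$, so its contribution to $s_j$ does not grow, apart from constants, when the scale is lowered. Equations (12) and (19) give, by induction,

$$
s_j\lesssim M^{-2}+\sum_{i<j}M(s_i+b_i/\Lambda_i)^2\lesssim M^{-2}.
$$

Every step still converges, and the terms generated at step $j$ that contain only sources have norm $O(\Lambda_j^3/M^2)$. Dividing by the source factors, we find that step $j$ contributes, in the weighted $L^1$ norm, $O(M^2\Lambda_j)$ to the current correlation and $O(M^2/\Lambda_j)$ to the one-particle Green function $G$. Since $|\tau|\le e^{\lambda_j|\tau|}/\lambda_j$ and $1/\lambda_j\lesssim M/\Lambda_j$, we conclude that

$$
|\chi_s(\gamma)|\lesssim M^3,\qquad \|G_\gamma(k)\|\lesssim M/g^2\qquad(|\gamma|\le M^{13}|g|).\tag{20}
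$$

Each Taylor coefficient in $\gamma$ is a finite sum of absolutely convergent graphs with a massive propagator, and it converges as $\ell,\beta\to\infty$. By Vitali's theorem, the correlation functions converge to analytic functions that obey Eq. (20). The Schwarz lemma at $\gamma=g$ gives

$$
|\chi_s(g)-\chi_s(0)|\lesssim M^{-10}=|g|^{1/10},\qquad \|G_g(k)-C(k)\|\lesssim M^{-12}/g^2 .\tag{21}
$$

At $\gamma=0$, the two spins form independent Haldane insulators with opposite Hall conductivities $\pm1/2\pi$ [2, 3]. The term $t'\varepsilon^2$ does not change their occupied states. Hence $\chi_s(0)=\pm1/2\pi$, and Eq. (21) proves statement (ii).

*Excitation gap.* We extract the gap from decay in imaginary time, as in Ref. [19]. Let $\gamma$ be real and between $0$ and $g$, and couple sources to any local operator $O$ of definite fermion parity and to its adjoint. If the factors assigned to these sources are small enough, depending on $O$ and $g$ but not on $\beta$ or $\ell$, all 200 steps still converge. Thus all local expectation values have limits that are analytic in $\gamma$. The limiting state inherits SIS and time reversal from the finite systems.

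Every step uses a weight $\lambda_j\ge(1-\eta)|m|$, so

$$
\int_0^\infty d\tau\,e^{(1-\eta)|m|\tau}\langle O(\tau);O^\dagger(0)\rangle<\infty .
$$

This correlation is the Laplace transform of a positive spectral measure, which therefore has no weight below $(1-\eta)|m|$. Local operators generate a dense set of states. The ground state is thus nondegenerate, with $\Delta\ge(1-\eta)|m|$ along the whole path (11). This proves statement (iii).

Conversely, the spectral representation gives $\|G_g(0,\mathbf K)\|\le1/\Delta$. Since $\|C(0,\mathbf K)\|=1/|m|$, Eq. (21) implies $\Delta\le|m|[1+O(M^{-12})]$. As $\eta$ is arbitrary, statement (i) follows.

Finally, the derivative of the density with respect to $\gamma$ is minus the time integral of $\langle N(\tau);\partial_\gamma H\rangle$ per site. This correlation is independent of $\tau$ because $N$ is conserved. The operator $\partial_\gamma H$ has summable kernels, so the weighted bound applies to it as well and forces the integral to vanish as $\beta\to\infty$. The density therefore keeps its value at $\gamma=0$, one particle per site. This completes the proof of the theorem.

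*Concluding remarks.* We have shown that the many-body SHE of Ref. [4] has a quantum counterpart in a system of itinerant dipolar fermions. Its weak-coupling conductivity has a magnitude that is independent of the dipole moment, the hopping amplitudes and the contact interaction. The gap comes from virtual states of three quasiparticles, and the Hartree–Fock self-energy vanishes. Unlike the mechanisms of Refs. [8–11], this one involves no spontaneous symmetry breaking: the DDI removes the spin-rotation symmetry that protected the Dirac points.

The theorem has several limits. The total $S^z$ is not conserved, so Eq. (5) refers to the conventional spin current and asserts quantization only as $g\to0$. The topological statement (iii) holds at finite $g$ and does not depend on that convention. We have not located the possible zeros of $\kappa$ other than $t'=0$, or determined its sign; both questions reduce to the explicit integral (7). The exponent $1/10$ is not optimized, and the proof gives no practical estimate of the allowed range of $g$.

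With the hopping $t$ restored, the gap is $|\kappa|g^2/t$. For electrons in graphene, $g^2/t$ is of order $10^{-9}$ eV, far below the gap caused by the ordinary SOI [20]. An observation would therefore require narrow bands and a negligible SOI, as offered by optical lattices. Applying the result to fermionic chromium, erbium or dysprosium requires an extension to higher spin, where the Fock term no longer vanishes.
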